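# Logarithmic growth of the capacity of a fading channel with non-bandlimited Doppler spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of a Rayleigh fading channel whose gain is known to neither transmitter nor receiver is usually studied in a discrete time model with one sample per symbol. In that model, a Doppler spectrum with polynomial tails limits the capacity to double-logarithmic growth in the signal-to-noise ratio $P$. Whether the underlying waveform channel obeys the same law appears to have remained open. We show that it does not, by letting the sampling rate of the receiver increase with $P$. If the input has bandwidth $W$ and the Doppler spectrum is of order $|\lambda|^{-p}$, the capacity is asymptotic to $W\max\{1/p,\,p/(p+2)\}\log P$. Thus at least half of the degrees of freedom survive, and exactly half survive for Gauss–Markov fading. If the spectrum decays faster than every power, none is lost, however large the Doppler spread. The coefficient of $\log P$ is also determined for every polynomial growth of the sampling rate, which tells the designer how fast the receiver must sample.

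## I. Introduction

The cost of not knowing the gain of a fading channel is a basic question of information theory. When the receiver knows the gain, a channel of bandwidth $W$ has capacity asymptotic to $W\log P$. The limit of capacity divided by $\log P$ is called the pre-log. When the gain is unknown, the standard answers concern a discrete time model. Lapidoth and Moser [1] proved that its capacity grows as $\log\log P$ whenever the fading cannot be predicted exactly from its past. Lapidoth [2] proved that, under a peak constraint, its pre-log per symbol is the fraction of frequencies at which the spectrum of the sampled fading vanishes. Sampling folds the tails of a Doppler spectrum over the whole band, so that even a very weak polynomial tail makes this pre-log zero.

This sensitivity prompted a closer look at the model. Etkin and Tse [3] studied the range of $P$ in which the double logarithm takes over. Durisi, Morgenshtern and Bölcskei [4] obtained continuous time lower bounds that are close to the unfaded capacity at practical values of $P$. Since fading widens the band of the signal, one sample per symbol is not a sufficient statistic. Dörpinghaus et al. [5] showed that twofold oversampling increases the pre-log of a block fading channel with finitely many fading parameters per block. For Wiener phase noise, Ghozlan and Kramer [6] obtained logarithmic growth by sampling at a rate that increases with $P$, and Barletta and Rini [7] studied the dependence on that rate.

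These results leave the stationary Rayleigh waveform channel undecided. Its fading has infinitely many parameters in every interval, unlike that of [5], and it corrupts the amplitude, unlike that of [6] and [7]. We know of no earlier determination of its pre-log, or of a proof that the pre-log is positive for Gauss–Markov fading.

Our approach comes from spectral estimation. Srivastava and Sengupta [8] observed that the inconsistency caused by aliasing disappears if the sampling rate $\rho$ grows with the sample size. For a spectrum with tail $|\lambda|^{-p}$, they showed that the folded power is of order $\rho^{-p}$, and they chose $\rho$ by balancing this term against the other errors. We carry this idea over to communication, with $P$ in the role of the sample size.

Consider the channel
$$y(t)=x(t)h(t)+N(t),\qquad 0\le t\le T. \tag{1.1}$$
Here $N$ is circular complex white Gaussian noise of unit intensity. The fading $h$ is a zero mean, circular complex, stationary Gaussian process with
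$$E\,h(t+\tau)\overline{h(t)}=\int e^{i\lambda\tau}\phi(\lambda)\,d\lambda,\qquad \int\phi=1.$$
The processes $x$, $h$ and $N$ are independent, and the Doppler spectrum $\phi$ is known. As in [9], the input is strictly bandlimited: $x\in L^2(\mathbb R)$, its Fourier transform vanishes outside $[-\pi W,\pi W]$, and $E\int_{\mathbb R}|x|^2\le PT$. We define capacity through mutual information,
$$C(P)=\limsup_{T\to\infty}\frac1T\sup I\big(x;\{y(t):0\le t\le T\}\big),$$
the supremum being over the laws of such inputs. We write $C_\rho(P)$ for the same quantity when the receiver retains only the uniformly spaced samples
$$Y_k=\rho\int_{k/\rho}^{(k+1)/\rho}y(t)\,dt,\qquad 0\le k<\lfloor\rho T\rfloor. \tag{1.2}$$
The sampling rate is denoted by $\rho_P$ when it depends on $P$.

Several of our ingredients have precedents. Signals were described by their zeros in [10], and zeros were used to signal through unknown multipath in [11]. The intensity of a bandlimited signal is known to carry almost all its information [12]. Estimation of scale from higher order differences is treated in [13], and bounding mutual information by a covering in relative entropy is the method of [14].

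In Section II, we establish logarithmic growth by two signalling schemes. In Section III, we show that the better of the two is optimal, find the required sampling rate, and make a comparison with the discrete time model. Section IV contains examples and Section V a discussion. All proofs are in the appendix.

## II. Logarithmic growth of the capacity

The first scheme needs only an upper bound on the tail of the spectrum.

**Condition 1.** For some $p>1$ and $a<\infty$, we have $\int_{|\lambda|>\Omega}\phi(\lambda)\,d\lambda\le a\,\Omega^{1-p}$ for all $\Omega\ge1$.

**Theorem 1.** *Under Condition 1, if $0<\alpha\le 1/(p+2)$ and $\rho_P\ge P^\alpha$, then*
$$\liminf_{P\to\infty}\frac{C_{\rho_P}(P)}{\log P}\ge Wp\alpha .$$

**Remark 1.** A zero of $x$ is a zero of $xh$, whatever the fading. The scheme places about one complex zero in each Nyquist interval, within distance $1/\rho$ of the real axis. The receiver locates it with an error of about $\rho^{-(p+1)/2}$ due to fading and $(\rho/P)^{1/2}$ due to noise. These balance at $\rho=P^{1/(p+2)}$. Each zero then has about $\rho^p$ distinguishable positions.

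The second scheme makes use of the roughness of the fading, and so needs a lower bound as well.

**Condition 1A.** For some $p>1$ and $0<a_1\le a_2<\infty$, we have
$$a_1(1+|\lambda|)^{-p}\le\phi(\lambda)\le a_2(1+|\lambda|)^{-p}\quad\text{for all }\lambda .$$

**Remark 2.** Condition 1A implies Condition 1 and requires no smoothness of $\phi$. It holds for Matérn spectra and for rational spectral densities without real zeros.

**Theorem 2.** *Under Condition 1A, if $0<\alpha\le 1/p$ and $\rho_P\ge P^\alpha$, then*
$$\liminf_{P\to\infty}\frac{C_{\rho_P}(P)}{\log P}\ge W\alpha .$$

**Remark 3.** The high frequency power of order $\rho^{-p}$, which is a source of bias in [8], serves here as a carrier. It stays above the noise up to $\rho=P^{1/p}$. Its local strength reveals each of the $2W$ real degrees of freedom per second of $|x|^2$, with an error of about $\rho^{-1/2}$.

**Remark 4.** Both schemes satisfy $|x(t)|^2\le P$ for all $t$. Hence every result of this paper also holds with this peak constraint added.

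## III. Rates of growth

Our main result is that no input improves on the better of the two schemes, even if the receiver observes the entire waveform.

**Theorem 3.** *Under Condition 1A,*
$$\lim_{P\to\infty}\frac{C(P)}{\log P}=W\kappa,\qquad\text{where }\ \kappa=\max\Big\{\frac1p,\ \frac p{p+2}\Big\}. \tag{3.1}$$

**Remark 5.** The number $\kappa$ is at least $1/2$, with equality only at $p=2$. It tends to 1 both as $p\to\infty$ and as $p\downarrow1$. Thus, for $p<2$, rougher fading gives a larger pre-log.

**Corollary 1.** *If Condition 1 holds for every $p$, in particular if $\phi$ has bounded support, then $C(P)/\log P\to W$. The same limit holds for $C_{\rho_P}(P)$ whenever $\rho_P\ge P^\alpha$ for some $\alpha>0$.*

### A. Choice of $\rho_P$

Theorems 1 and 2 give sampling rates that suffice. The next theorem shows that their exponents cannot be improved.

**Theorem 4.** *Under Condition 1A, if $\log\rho_P/\log P\to\alpha\in[0,\infty]$, then*
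$$\lim_{P\to\infty}\frac{C_{\rho_P}(P)}{\log P}=W\kappa(\alpha),\qquad \kappa(\alpha)=\max\Big\{\min\Big(\alpha,\frac1p\Big),\ p\min\Big(\alpha,\frac1{p+2}\Big)\Big\}. \tag{3.2}$$

**Corollary 2.** *Under Condition 1A, every fixed sampling rate gives pre-log zero. The smallest exponent $\alpha$ that attains the pre-log (3.1) is $1/p$ for $p<2$, and $1/(p+2)$ for $p\ge2$.*

### B. Comparison with the discrete time model

The model of [1] and [2] is $Y_k=h(k/W)x_k+N_k$. The spectrum of its fading is proportional to the folded sum $\sum_l\phi(\lambda+2\pi lW)$. Under Condition 1A, this sum is bounded away from zero, and the capacity grows as $\log\log P$ for every $p$. Theorem 3 gives at least $(W/2+o(1))\log P$ for the waveform channel. Corollary 2 explains the difference: no fixed amount of oversampling recovers a positive pre-log.

The two models also differ for bandlimited fading. Let $\phi$ be positive on an interval of length $2\pi B$, with $B<W$, and zero elsewhere. Under a peak constraint, the discrete time model has pre-log $W-B$ per second [2]. Corollary 1 gives $W$, and it does so for $B\ge W$ as well. For stationary fading, it thus removes the entire loss that oversampling was shown to reduce for block fading in [5].

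## IV. Examples

The table lists the pre-log, and the least sampling exponent that attains it, for some common spectra.

| Doppler spectrum | $p$ | Pre-log | Exponent |
|---|---|---|---|
| Matérn, $\propto(1+\lambda^2)^{-3/4}$ | $3/2$ | $2W/3$ | $2/3$ |
| Gauss–Markov, $\propto(1+\lambda^2)^{-1}$ | $2$ | $W/2$ | $1/4$ |
| Continuous time AR(2) | $4$ | $2W/3$ | $1/6$ |
| Continuous time AR(4) | $8$ | $4W/5$ | $1/10$ |
| Clarke–Jakes or Gaussian shape | all | $W$ | any $\alpha>0$ suffices |

For $p<2$, the curve (3.2) has a plateau. In the first example, $\kappa(\alpha)=3\alpha/2$ up to $\alpha=2/7$. It stays at $3/7$ until $\alpha=3/7$, and then equals $\alpha$ until $\alpha=2/3$. On the plateau, noise already limits the location of the zeros, while the intensity is not yet measured accurately enough to compete.

## V. Discussion

We have determined the pre-log of the stationary Rayleigh fading waveform channel for spectra with polynomial tails and for spectra that decay faster than every power. For polynomial tails, the vanishing pre-log of the discrete time model is a consequence of holding the sampling rate fixed. The tail exponent alone determines both the true pre-log and the sampling exponent needed to reach it.

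The results are first order asymptotics. They do not say how large $P$ must be for the gain to become visible, and so they do not replace the bounds of [3] and [4] at moderate $P$. We have treated one antenna and frequency flat fading. With delay spread, the zeros of the input need not be zeros of the output, and the pre-log of that channel is not settled here.

## Appendix

By rescaling time we take $W=1$. This multiplies $P$ and $\rho$ by constants and preserves both conditions. In each proof, $\epsilon>0$ is small and fixed, and $P$ is large. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\phi,p,\alpha,\epsilon$, but not on $P$, $T$ or the input. A *cell* is a sampling interval in (1.2). We write $e_\lambda(t)=e^{i\lambda t}$ and $m=\lceil p\rceil$.

We use the following classical facts [15], [16].

- *Bernstein's inequalities.* A polynomial $Q$ of degree at most $n$ satisfies $\max_{|w|\le1}|Q'|\le n\max_{|w|=1}|Q|$. A trigonometric sum $g$ with frequencies in $[-B,B]$ satisfies $\|g'\|_\infty\le B\|g\|_\infty$.
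- *Markov's inequality.* A polynomial $g$ of degree at most $M$ satisfies $\sup_I|g'|\le 2M^2|I|^{-1}\sup_I|g|$ on any interval $I$.
- *The Fejér–Riesz theorem.* A nonnegative trigonometric polynomial of degree $n$ equals $|Q|^2$ on the unit circle, for some polynomial $Q$ of degree at most $n$.

Let $\mathsf P_x$ be the law of the output for input $x$. Shifting $N$ by a function $g$ has relative entropy $\|g\|_2^2$. Conditioning on $h$ therefore gives
$$D(\mathsf P_x\|\mathsf P_{x'})\le\int|x-x'|^2, \tag{A.1}$$
the integral being over the observation interval. Also, $E|\int fh|^2=\int|\int fe_\lambda|^2\phi(\lambda)d\lambda$. Since $2m-2>p-1$, Condition 1 and a dyadic decomposition give
$$\int\min\Big\{1,\Big(\frac{1+|\lambda|}\rho\Big)^{2m-2}\Big\}\phi(\lambda)\,d\lambda\lesssim\rho^{1-p}. \tag{A.2}$$

**Proof of Theorem 1.** By averaging groups of adjacent samples, we may assume $\rho\asymp P^\alpha$. Let $n=\lceil P^\epsilon\rceil$ and $\ell=n/(1-\epsilon)$. Call a finite set $\mathcal Q$ of trigonometric sums, depending on $P$, a *block code* if it has two properties:

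1. Every $q\in\mathcal Q$ has frequencies in $[-\pi(1-\epsilon),\pi(1-\epsilon)]$ and satisfies $|q|\le1$.
2. The signal $q$ can be identified from the samples of $\sqrt P\,qh+N$ within $[-1,\ell+1]$, with error probability tending to zero uniformly in $q$ and in the offset of the sampling grid.

By Lemma 1 below, it suffices to construct a large block code.

*The signals.* Put
$$\tau=\min\{1,(p-1)/2\},\quad d=n^{-4/\tau},\quad\sigma=\rho^{-(p+1)/2},\quad\delta=n^2\sigma,$$
and take $\epsilon$ small enough that $1/\rho\le d$. For $0\le j<n$, let $t_j=j\ell/n$ and
$$\mathcal Z_j=\{t_j+\xi+i\eta:\ \xi,\eta\in\delta\mathbb Z,\ |\xi|\le d,\ |\eta|\le1/\rho\}.$$
Then $|\mathcal Z_j|\ge d/(\rho\delta^2)=n^{-4-4/\tau}\rho^p$. The signals are
$$q(t)=c_0\,2^{n-1}\prod_{j=0}^{n-1}\sin\frac{\pi(t-z_j)}\ell,\qquad z_j\in\mathcal Z_j .$$
Their frequencies lie in the required band. If $z_j=t_j$ for all $j$, then $q(t)=\pm c_0\sin(\pi nt/\ell)$.

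On the complex disc $|t-t_j|\le3\ell/(4n)$, we have $|\cot(\pi(t-t_k)/\ell)|\lesssim n$ for $k\ne j$. Replacing $t_k$ by $z_k$ therefore multiplies the $k$th factor by $1+O(d)$. Since $nd\to0$, it follows that
$$q(t)=(t-z_j)u_j(t),$$
where $u_j$ is analytic and $|u_j|\asymp c_0$ on this disc. The discs cover a period of $|q|$, so a small constant $c_0$ ensures $|q|\le1$. By Cauchy's estimates, the first $m$ derivatives of $u_j$ are bounded near $t_j$.

*The receiver.* For $z\in\mathcal Z_j$, take $m+1$ consecutive cells, the first containing $\operatorname{Re}z$. A polynomial of degree at most $m$ is determined by its averages over these cells. Hence there is a function $\Gamma_z$, constant on each of them and zero elsewhere, such that $\int\Gamma_zF=F(z)$ for all such polynomials $F$. Scaling by $\rho$ shows that $|\Gamma_z|\lesssim\rho$.

The statistic $\Lambda(z)=P^{-1/2}\int\Gamma_zy$ is a function of the samples, and
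$$\Lambda(z)=(z-z_j)G(z)+V(z),$$
where
$$G(z)=\int\Gamma_zu_jh,\qquad V(z)=\int\Gamma_z(t)(t-z)u_j(t)h(t)\,dt+P^{-1/2}\int\Gamma_zN .$$

The function $\Gamma_z(t)(t-z)$ annihilates polynomials of degree less than $m$. Taylor's theorem applied to $u_je_\lambda$ gives
$$\Big|\int\Gamma_z(t)(t-z)u_j(t)e^{i\lambda t}dt\Big|\lesssim\rho^{-1}\min\{1,((1+|\lambda|)/\rho)^m\}.$$
By (A.2) and $\rho^{p+2}\lesssim P$, we get
$$E|V(z)|^2\lesssim\rho^{-1-p}+\rho/P\lesssim\sigma^2 .$$
Further, $\int\Gamma_z=1$ and $\Gamma_z$ is supported within $O(d)$ of $t_j$. As $\int|\lambda|^\tau\phi<\infty$,
$$E|G(z)-u_j(t_j)h(t_j)|^2\lesssim\int\min\{1,d^2(1+|\lambda|)^2\}\phi(\lambda)\,d\lambda\lesssim d^\tau=n^{-4}.$$

These variables are Gaussian, and the number of pairs $(j,z)$ is polynomial in $P$. Also, $\Pr(|h(t_j)|<1/n)\le n^{-2}$. Thus, with probability tending to one, we have for all $j$ and $z$
$$|V(z)|\le\sigma\log P,\qquad|G(z)-u_j(t_j)h(t_j)|\le n^{-2}\log P,\qquad|h(t_j)|\ge1/n .$$
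On this event, $|G(z)|\gtrsim1/n$. Hence $|\Lambda(z_j)|\le\sigma\log P$, while $|\Lambda(z)|\gtrsim n\sigma$ for every other $z\in\mathcal Z_j$. Minimizing $|\Lambda|$ recovers each $z_j$.

We have a block code with $\log|\mathcal Q|\ge n(p\log\rho-(4+4/\tau)\log n)$. Apply Lemma 1 and let $\epsilon\to0$. $\square$

**Lemma 1.** *For any block code,*
$$\liminf_{P\to\infty}\frac{C_\rho(P)}{\log P}\ge\frac{1-\epsilon}{1+2\epsilon}\,\liminf_{P\to\infty}\frac{\log|\mathcal Q|}{n\log P}.$$

**Proof of Lemma 1.** Let $\Phi\ge0$ be a Schwartz function with integral 1 and Fourier transform supported in $[-\pi\epsilon,\pi\epsilon]$. Put $L=(1+2\epsilon)\ell$ and $v=\Phi*1_{[-\epsilon\ell,\ell+\epsilon\ell]}$, so that $\sum_{j\in\mathbb Z}v(t-jL)=1$. Choose $q_1,\dots,q_B$ independently and uniformly from $\mathcal Q$, where $B=\lfloor T/L\rfloor-1$, and send
$$x(t)=\sqrt P\sum_{j=1}^Bv(t-jL)\,q_j(t-jL).$$
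This signal lies in the permitted band. It satisfies $|x|^2\le P\sum_{j=1}^Bv(t-jL)$, so both the peak and the energy constraints hold.

Since $\Phi$ decays faster than every power, $1-v\le P^{-2}$ on $[-1,\ell+1]$. On the $j$th translate of this interval, $x$ is therefore within $2P^{-3/2}$ of $\sqrt P\,q_j(t-jL)$. By (A.1) and Pinsker's inequality, each $q_j$ is still decoded with error probability $o(1)$, uniformly in $j$ and $T$. Independence and Fano's inequality give
$$I(x;Y)\ge\sum_jI(q_j;Y)\ge B\big[(1-o(1))\log|\mathcal Q|-\log2\big].$$
Divide by $T$ and let $T\to\infty$. $\square$

**Proof of Theorem 2.** Again take $\rho\asymp P^\alpha$, with $n$ and $\ell$ as above and $\epsilon<\alpha$. Let the real and imaginary parts of $c_1,\dots,c_n$ range over the multiples of $\delta=n\rho^{-1/2}$ in $[-1/(8n),1/(8n)]$. Then
$$g(t)=\frac12+2\operatorname{Re}\sum_{j=1}^nc_je^{2\pi ijt/\ell}$$
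takes values in $[0,1]$. By the Fejér–Riesz theorem, $g=|q|^2$ for some $q(t)=e^{-i\pi nt/\ell}Q(e^{2\pi it/\ell})$ with $\deg Q\le n$. Choose one such $q$ for each $g$. The resulting set has
$$\log|\mathcal Q|\ge n(\log\rho-4\log n-O(1)).$$
It remains to show that the $c_j$ can be decoded.

Let $t_k$ be the left end of the $k$th cell, and form the differences
$$D_k=\sum_{i=0}^m(-1)^i\binom miY_{k+i}=\int\psi_ky .$$
The step function $\psi_k$ annihilates polynomials of degree less than $m$. Write
$$D_k=\sqrt P\,\big(q(t_k)H_k+E_k\big)+N_k,$$
where $H_k=\int\psi_kh$, $E_k=\int\psi_k\,(q-q(t_k))\,h$ and $N_k=\int\psi_kN$.

The sequence $H_k$ is stationary. With $\Psi(\vartheta)=|2\sin(\vartheta/2)|^{m+1}/|\vartheta|$, its spectral density on $[-\pi,\pi]$ is the folded sum
$$\rho\sum_{l\in\mathbb Z}\phi\big(\rho(\vartheta+2\pi l)\big)\Psi(\vartheta+2\pi l)^2\lesssim\rho^{1-p}. \tag{A.3}$$
The bound uses Condition 1A, with $2m\ge p$ for the term $l=0$. The lower bound on $\phi$ over $[\rho,2\rho]$ then shows that $\sigma_H^2=E|H_k|^2\asymp\rho^{1-p}$.

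The derivatives of $q$ are bounded by Bernstein's inequality. Taylor's theorem gives
$$\Big|\int\psi_k\,(q-q(t_k))\,e_\lambda\Big|\lesssim\rho^{-1}\min\{1,((1+|\lambda|)/\rho)^{m-1}\},$$
and so $E|E_k|^2\lesssim\rho^{-2}\sigma_H^2$ by (A.2). Consequently,
$$E|D_k|^2=P\sigma_H^2\big(g(t_k)+O(1/\rho)\big)+\rho\binom{2m}m .$$

Consider the $O(\rho\ell)$ indices with $0\le t_k<\ell$. The covariance matrix of these $D_k$ has operator norm $O(P\sigma_H^2)$. For the terms $q(t_k)H_k$, this follows from (A.3). For the $E_k$, the trace is $O(\ell\sigma_H^2/\rho)$, and $\ell\le\rho$. For the $N_k$, the norm is at most $4^m\rho\lesssim P\rho^{1-p}$.

Now define
$$\widehat c_j=\frac1{\rho\ell}\sum_{0\le t_k<\ell}\frac{|D_k|^2-\rho\binom{2m}m}{P\sigma_H^2}\,e^{-2\pi ijt_k/\ell}.$$
Its mean is, up to $O(1/\rho)$, a Riemann sum of a function with bounded derivative. Hence its bias is $O(1/\rho)$. Since $\operatorname{Cov}(|D_k|^2,|D_{k'}|^2)=|E\,D_k\overline{D_{k'}}|^2$, its variance is $O(1/(\rho\ell))$. By Chebyshev's inequality, rounding recovers all the $c_j$ except with probability $O(n/(\rho\delta^2))=O(1/n)$. Lemma 1 completes the proof. $\square$

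**Proof of Theorem 3.** The lower bound follows from Theorems 1 and 2. For the upper bound, we approximate each input by a member of a countable set whose output law is close to its own.

*Notation.* Let $\mathcal H$ be the Hilbert space of functions $b(t)=\int e^{i\lambda t}\sqrt{\phi(\lambda)}\,g(\lambda)\,d\lambda$, with norm $\|g\|_2$. By Condition 1A, it is the Sobolev space $H^{p/2}(\mathbb R)$ with an equivalent norm. For an orthonormal basis $(b_k)$, we may write $h=\sum\xi_kb_k$ with independent standard complex Gaussian $\xi_k$. Multiplication by $f\in L^2$, as an operator from $\mathcal H$ to $L^2$, has Hilbert–Schmidt norm $\|f\|_2$.

We say that operators $S:\mathcal H\to\mathcal H$ and $R:\mathcal H\to L^2(J)$ *link* $q$ to $q'$ on an interval $J$ if
$$q'b=q\,(b+Sb)+Rb\quad\text{on }J,\ \text{for all }b\in\mathcal H. \tag{A.4}$$

*Localization.* Let $\ell=P^\epsilon$ and $L=(1+3\epsilon)\ell$, and let $n$ be the least even integer not less than $(1+\epsilon)L$. Choose smooth functions $\chi$ and $v$, with values in $[0,1]$, as follows:

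- $\chi$ is supported in $|t|\le(1+\epsilon)/2$, and $\sum_{j\in\mathbb Z}\chi(t-j)=1$.
- $v$ is supported in $|t|<(1+3\epsilon)/2$, and equals 1 for $|t|\le(1+2\epsilon)/2$.

For $0\le j\le\lceil T/\ell\rceil$, put $\chi_j(t)=\chi(t/\ell-j)$, $v_j(t)=v(t/\ell-j)$ and $J_j=\{t:|t-j\ell|\le(1+2\epsilon)\ell/2\}$. Let $B$ be the number of these blocks.

Expand $v_jx$ in a Fourier series on the interval of length $L$ centred at $j\ell$. Its partial sum has the form
$$q_j=\sum_{|k|\le n/2}a_kw^k,\qquad w=e^{2\pi i(t-j\ell)/L}. \tag{A.5}$$
Let $\Delta_j=v_jx-q_j$ on this interval, so that $x=q_j+\Delta_j$ on $J_j$.

To bound the remainders, note that
$$|\widehat{v_jx}(\nu)|=\frac\ell{2\pi}\Big|\int_{-\pi}^\pi\widehat x(\mu)\,\widehat v(\ell(\nu-\mu))\,e^{ij\ell\mu}d\mu\Big|.$$
Split $[-\pi,\pi]$ into at most $\ell+1$ intervals of length at most $2\pi/\ell$. Bessel's inequality on each, followed by the Cauchy–Schwarz inequality, gives
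$$\sum_j|\widehat{v_jx}(\nu)|^2\lesssim\ell^2\|x\|_2^2\sup_{|\mu|\le\pi}|\widehat v(\ell(\nu-\mu))|^2 .$$
The frequencies $\nu=2\pi k/L$ omitted in (A.5) satisfy $|\nu|>\pi(1+\epsilon)$, and $\widehat v$ decays faster than every power. Summing over them yields, for large $P$,
$$\sum_j\|\Delta_j\|_2^2\le\|x\|_2^2/P. \tag{A.6}$$

Let $A_j=2^{i_j}P$, where $i_j\ge0$ is the least integer for which $\|q_j\|_\infty^2\le A_j$. Since $\|q_j\|_\infty^2\le(n+1)L^{-1}\|v_jx\|_2^2$, the power constraint gives
$$E\,\frac1B\sum_jA_j\lesssim\ell P. \tag{A.7}$$

*Joining the blocks.* Lemma 2 below provides $q_j'$ in a finite set $\mathcal N_{A_j}$, and a link $(S_j,R_j)$ from $q_j$ to $q_j'$ on $J_j$ with Hilbert–Schmidt norms at most $1/\ell$. Put $x'=\sum_j\chi_jq_j'$. Apply (A.4) to $v_jb$, multiply by $\chi_j$ and sum over $j$. This shows that $x$ is linked to $x'$ on $[0,T]$ by
$$Sb=\sum_j\chi_jS_j(v_jb),\qquad Rb=\sum_j\chi_j\big[R_j-\Delta_j(I+S_j)\big](v_jb). \tag{A.8}$$

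The maps $b\mapsto(v_jb)_j$ and $(f_j)_j\mapsto\sum_j\chi_jf_j$ are bounded between a Sobolev space and the Hilbert direct sum of its copies, uniformly in $B$ and $\ell\ge1$. For integer orders, this follows from Leibniz's rule and the bounded overlap of the supports. For order $p/2$, it follows by interpolation [17]. The same holds with $v_j$ in place of $\chi_j$. Thus $\|S\|\lesssim1/\ell$ and
$$\|S\|_{HS}^2+\|R\|_{HS}^2\lesssim B/\ell^2+\sum_j\|\Delta_j\|_2^2 .$$
Lemma 3 below and (A.6) give
$$D(\mathsf P_x\|\mathsf P_{x'})\lesssim B+\|x\|_2^2/P. \tag{A.9}$$

*Counting.* Give the choice $(i_j,q_j')_j$ the probability $\prod_j2^{-i_j-1}|\mathcal N_{A_j}|^{-1}$, and let $\mathsf Q$ be the corresponding mixture of the laws $\mathsf P_{x'}$. Then $I(x;y)\le E\,D(\mathsf P_x\|\mathsf Q)$, and hence
$$I(x;y)\le E\sum_j\big[\log|\mathcal N_{A_j}|+(i_j+1)\log2\big]+O(B+T). \tag{A.10}$$
Insert the bound of Lemma 2, and use Jensen's inequality with (A.7). Since $B/T\to1/\ell$ as $T\to\infty$, we obtain
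$$\limsup_{P\to\infty}\frac{C(P)}{\log P}\le(1+\epsilon)(1+3\epsilon)(\kappa+9\epsilon).$$
Letting $\epsilon\to0$ proves the theorem. $\square$

**Lemma 2.** *For each block and each $A\ge P$, there is a set $\mathcal N_A$ with*
$$\log|\mathcal N_A|\le n\big(\kappa\log A+\log\log A+8\log\ell+O(1)\big)+\log A$$
*and the following property. Every $q$ of the form (A.5) with $\|q\|_\infty^2\le A$ is linked on $J_j$ to some $q'\in\mathcal N_A$ by operators of Hilbert–Schmidt norm at most $1/\ell$. The implied constant does not depend on $A$.*

**Proof of Lemma 2.** Factorize
$$q=c\,w^{-n/2}\prod_{i=1}^nf_i,\qquad f_i=w-\zeta_i\ \text{ or }\ f_i=1-\overline{\zeta_i}\,w,\qquad|\zeta_i|\le1 .$$
Each $\log|f_i|$ has mean zero on the unit circle, so $|c|\le\sqrt A$. We shall move the $\zeta_i$ to a net, one at a time. Set
$$r=A^{-1/(p+2)},\qquad\Omega=A^{1/p},\qquad K=\max\{\Omega,r^{-p}\}=A^\kappa .$$

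*Moving one zero.* Suppose $\|q\|_\infty^2\le4A$, and write $q=uf$, where $f$ is one of the factors and has parameter $\zeta$. Then
$$\|u\|_\infty\le n\|q\|_\infty\lesssim\ell\sqrt A. \tag{A.11}$$
Indeed, if $f=w-\zeta$ and $Q=w^{n/2}q$, then $|u|=|Q(w)-Q(\zeta)|/|w-\zeta|$, and Bernstein's inequality applies. For the other type of factor, use the polynomial $w^n\overline{Q(1/\overline w)}$.

Let $f'$ be the factor of the same type with parameter $\zeta'$. Put $q'=uf'$, $\delta=|\zeta'-\zeta|$ and $s=1-|\zeta|+r$, and define
$$\beta=v_j\,\frac{(f'-f)\overline f}{|f|^2+r^2},\qquad\gamma=\frac{r^2}{|f|^2+r^2}.$$
On $J_j$, we have $q'-q=q\beta+u(f'-f)\gamma$. Split $b=b_0+b_1$, where $b_0$ contains the frequencies $|\lambda|\le\Omega$. Then $q$ is linked to $q'$ by
$$Sb=\beta b_0,\qquad Rb=u(f'-f)(\gamma b_0+b_1).$$

If $\vartheta$ is the angular distance between $w$ and $\zeta$, then $|f|+r\gtrsim s+\vartheta$. The function $\overline f/(|f|^2+r^2)$ is homogeneous of degree $-1$ in $(f,r)$, and the time derivatives of $f$ are bounded. Hence $|\beta^{(k)}|\lesssim\delta(s+\vartheta)^{-1-k}$ for $0\le k\le m$, and so $\|\beta^{(k)}\|_2^2\lesssim\ell\delta^2s^{-1-2k}$. Hölder's inequality in the frequency domain gives $\|\beta\|_{H^{p/2}}^2\lesssim\ell\delta^2s^{-1-p}$.

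By Condition 1A, $\|\beta e_\lambda\|_{\mathcal H}^2\lesssim(1+|\lambda|)^p\|\beta\|_2^2+\|\beta\|_{H^{p/2}}^2$. Therefore
$$\|S\|_{HS}^2=\int_{|\lambda|\le\Omega}\|\beta e_\lambda\|_{\mathcal H}^2\,\phi(\lambda)\,d\lambda\lesssim\ell\delta^2\Big(\frac\Omega s+\frac1{s^{1+p}}\Big)\lesssim\frac{\ell\delta^2K}s. \tag{A.12}$$
In the same way,
$$\|R\|_{HS}^2\lesssim\delta^2\int_{J_j}|u|^2\big(\gamma^2+\Omega^{1-p}\big)\,dt. \tag{A.13}$$
Now $\int_{J_j}\gamma^2\lesssim\ell r^4s^{-3}$. Also, $Ar^4s^{-2}\le Ar^2=r^{-p}$ and $A\Omega^{1-p}=\Omega$. With (A.11), this gives $\|R\|_{HS}^2\lesssim\ell^3\delta^2K/s$.

*The net.* Divide the unit disc into the $O(\log A)$ annuli $2^kr\le s<2^{k+1}r$. In the $k$th annulus, take a maximal set with separation $\delta_k=\ell^{-4}(2^kr/K)^{1/2}$. Since $K\ge1/r$, we have $\delta_k\le2^kr$. An area comparison shows that this set has $O(2^kr/\delta_k^2)=O(\ell^8K)$ points. Every $\zeta$ can thus be moved to the net with
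$$\delta\le\ell^{-4}(s/K)^{1/2}\le\ell^{-4}s. \tag{A.14}$$
The link for such a move has Hilbert–Schmidt norms $O(\ell^{-5/2})$. By (A.11), the move multiplies $\|q\|_\infty$ by at most $1+2n\ell^{-4}$. So the bound $\|q\|_\infty^2\le4A$ persists through all $n$ moves.

Two successive links $(S,R)$ and $(S',R')$ combine into the link
$$\big((I+S)(I+S')-I,\ \ R(I+S')+R'\big).$$
The $n=O(\ell)$ moves therefore combine into a link with Hilbert–Schmidt norms $O(\ell^{-3/2})$.

Finally, round $c$ to a square grid of spacing $4^{-n}$. This changes the function by at most $2^{-n}$ everywhere, and we add multiplication by this change to $R$. There are $O(16^nA)$ choices of the rounded constant, and $O(\ell^8K\log A)$ choices of each factor. The stated count follows. $\square$

**Lemma 3.** *If $(S,R)$ links $x$ to $x'$ on $[0,T]$ and $\|S\|\le1/2$, then*
$$D(\mathsf P_x\|\mathsf P_{x'})\lesssim\|S\|_{HS}^2+\|R\|_{HS}^2 .$$
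*If (A.4) holds only after averaging over each cell, the same bound holds for the laws of the samples.*

**Proof of Lemma 3.** Let $U=(I+S)^{-1}$, so that $xb=x'Ub-RUb$. Apply this to each $b_k$, multiply by $\xi_k$ and sum in mean square. We get
$$xh=x'\widetilde h+g,\qquad\widetilde h=\sum_k\widetilde\xi_kb_k,$$
where $\widetilde\xi$ is a centred Gaussian sequence with covariance $UU^*$, and $E\|g\|_2^2=\|RU\|_{HS}^2\le4\|R\|_{HS}^2$.

Compare the joint law of $(\widetilde\xi,\,x'\widetilde h+g+N)$ with that of $(\xi,\,x'h+N)$. Data processing, the chain rule and convexity give
$$D(\mathsf P_x\|\mathsf P_{x'})\le\sum_k(\mu_k-1-\log\mu_k)+E\|g\|_2^2,$$
where the $\mu_k$ are the eigenvalues of $UU^*$. These lie in $[4/9,4]$, so the sum is $O(\|UU^*-I\|_{HS}^2)=O(\|S\|_{HS}^2)$. If (A.4) holds only for cell averages, then $xh$ and $x'\widetilde h+g$ have the same samples, and the same comparison applies. $\square$

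**Proof of Corollary 1.** For the lower bounds, apply Theorem 1 with exponent $1/(p+2)$, and let $p\to\infty$.

For the upper bound, use the localization in the proof of Theorem 3, which does not involve $\phi$. Round each coefficient in (A.5) to a grid of spacing $1/n$. This gives a set $\mathcal N_A$ with $\log|\mathcal N_A|\le(n+1)(\log(n^2A)+O(1))$. Inequality (A.9) now follows directly from (A.1) and (A.6). Then (A.10) bounds the pre-log by $(1+\epsilon)(1+3\epsilon)(1+3\epsilon)$. $\square$

**Proof of Theorem 4.** Theorems 1 and 2 give the lower bound, and Theorem 3 gives the upper bound for $\alpha\ge1/p$. Subdividing the cells can only increase $C_\rho$, and $\kappa(\alpha)$ is continuous. It is therefore enough to prove the upper bound when $\rho\asymp P^\alpha$ with $0<\alpha\le1/p$.

We modify the proof of Theorem 3. Put $A=\ell^2P$, and call block $j$ *ordinary* if $\|q_j\|_\infty^2\le A$. The other blocks are treated as before, at a cost of $O(n\log A_j)$ each. By (A.7), their expected proportion is $O(1/\ell)$. Since $\log A_j\le\log A+A_j/A$, their contribution to (A.10) is $O(T\ell^{-1}\log P)$, which is negligible. One bit per block records whether it is ordinary.

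*Behaviour on a cell.* Write $\|g\|_I=\sup_I|g|$. Let $g$ be a trigonometric sum with frequencies in $[-2\pi,2\pi]$, such that $\|g\|_\infty\le P^2$ and $\|g\|_I\ge1$ on a cell $I$. By Bernstein's inequality, $g$ is within $1/10$ on $I$ of a Taylor polynomial whose degree depends only on $\alpha$. Markov's inequality then gives a subinterval $I'\subset I$ and a number $g_0$ such that
$$|I'|\asymp1/\rho,\qquad|g_0|=\|g\|_I,\qquad|g-g_0|\le|g_0|/2\ \text{ on }I'. \tag{A.15}$$

*A weighted form of Lemma 2.* For an ordinary block, repeat the construction of Lemma 2 with
$$r=\max\{1/\rho,\ A^{-1/(p+2)}\},\qquad\Omega=\rho,\qquad K=\max\{\rho,r^{-p}\}.$$
Define the weight $\omega_q=\rho^{p/2}/(\|q\|_I+\rho^{p/2})$ on each cell $I$. We claim that, at each move,
$$|u|\,(|f|+r)\lesssim\ell\,(\|q\|_I+\rho^{p/2})\quad\text{on }I. \tag{A.16}$$
As $|uf|=|q|$, only $r|u|$ needs to be bounded.

If $r>1/\rho$, then $r\sqrt A=r^{-p/2}\le\rho^{p/2}$, and (A.11) suffices. If $r=1/\rho$, we may assume $\|u\|_I\ge1$ and apply (A.15) to $u$. Since $|f|=|w-\zeta|$, we have $|f|\gtrsim1/(\rho\ell)$ at one of the two ends of $I'$. Thus $\|q\|_I\gtrsim r\|u\|_I/\ell$, which proves the claim.

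Inequality (A.12) remains valid. In (A.13), replace $R$ by $\omega_qR$ and $u$ by $\omega_qu$. By (A.16),
$$\int_{J_j}\omega_q^2|u|^2\lesssim\ell^2\rho^p\int_{J_j}(|f|+r)^{-2}\lesssim\ell^3\rho^p/s .$$
The term containing $\Omega^{1-p}$ is therefore $O(\ell^3\delta^2\rho/s)$. The term containing $\gamma^2$ is $O(\ell^3\delta^2r^{-p}/s)$. For $r=1/\rho$, this follows from the last display, and otherwise it follows from the original estimate. Hence $\|\omega_qR\|_{HS}^2\lesssim\ell^3\delta^2K/s$.

By (A.14) and (A.16), a move changes $\|q\|_I+\rho^{p/2}$ by a factor $1+O(\ell^{-3})$. So the weights stay within a factor of 2 of the initial weight. The conclusion of Lemma 2 thus holds with $\kappa\log A$ replaced by $\log K$, and with the bound $1/\ell$ on $\|S_j\|_{HS}$ and $\|\omega_{q_j}R_j\|_{HS}$.

*Removing the weight.* Let $F\in L^2$ be supported in the support of $\chi_j$. We construct $a\in L^2$ and $\widetilde b\in\mathcal H$, linear in $F$, such that $F$ and $a+q_j\widetilde b$ have the same cell averages.

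On cells with $\|q_j\|_I\le\rho^{p/2}$, take $a=F$ and $\widetilde b=0$. On any other cell, apply (A.15) to $q_j$. Choose a smooth $\theta_I\ge0$ supported in $I'$, with $\int\theta_I=1/\rho$ and $|\theta_I^{(k)}|\lesssim\rho^k$ for $k\le m$. There take
$$a=0,\qquad\widetilde b=c_I\theta_I,\qquad c_I=\int_IF\Big/\int q_j\theta_I .$$
By (A.15), $|c_I|^2\le4\rho\|q_j\|_I^{-2}\int_I|F|^2$. The supports are disjoint, so the Sobolev norms of integer order and Hölder's inequality give $\|\widetilde b\|_{\mathcal H}^2\lesssim\rho^{p-1}\sum_I|c_I|^2$. Consequently,
$$\|a\|_2^2+\|\widetilde b\|_{\mathcal H}^2\lesssim\|\omega_{q_j}F\|_2^2 .$$

Apply this to each term $F=\chi_jR_j(v_jb)$ of (A.8) that comes from an ordinary block. The function $\widetilde b$ is supported in $J_j$, so $q_j\widetilde b=xv_j\widetilde b-\Delta_j\widetilde b$. Add $v_j\widetilde b$ to $Sb$, and replace $F$ in $Rb$ by $a-\Delta_j\widetilde b$. The maps from $v_jb$ to $a$ and to $\widetilde b$ have Hilbert–Schmidt norms $O(1/\ell)$. Hence the new $S$ and $R$ satisfy the bounds obtained after (A.8), and (A.4) holds for cell averages.

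Lemma 3 now gives (A.9) for the samples, and (A.10) follows. Since $\log K\le(\kappa(\alpha)+2\epsilon)\log P+O(1)$, the pre-log is at most $(1+\epsilon)(1+3\epsilon)(\kappa(\alpha)+10\epsilon)$. Let $\epsilon\to0$. Corollary 2 follows by inspection of (3.2). $\square$
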